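\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\exc}{\mathsf{ex}}
\newcommand{\dfc}{\mathsf{def}}
\newcommand{\fhat}{\widehat{f}}

\title{Downhill Flows for a Simpler Analysis of Warm-Started Ford-Fulkerson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davies, Moseley, Vassilvitskii, and Wang showed that Ford-Fulkerson can be
warm-started from an arbitrary predicted flow, with a run-time proportional to
the prediction's $\ell_1$ error $\eta$ and no loss in the worst case. We give a
simpler proof of their theorem, for the same algorithm. We place the nodes at
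four fixed heights so that all the flow the algorithm sends runs downhill. One
linear potential then shows that at most $3\eta$ paths are used in total.
Correctness follows by running part of the current flow backwards.
\end{abstract}

\section{Introduction}

The Ford-Fulkerson method builds a maximum flow one augmenting path at a time,
so it finishes quickly when it starts from a feasible flow that is almost
optimal. A flow predicted from earlier instances may be close to optimal and
still violate both capacities and conservation. Such a prediction has to be
repaired before it can serve as a \textbf{warm-start}.

\citet{DMVW23} gave a natural repair procedure and proved that the resulting
algorithm is fast whenever the prediction is accurate. Their analysis treats the
stages one by one. It bounds how many paths the repair needs, how much flow value
the repair destroys, and how many paths are needed to win that value back. We
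show that these costs can all be read off a single quantity, which decreases
along every path the algorithm uses.

\subsection{Our contributions}

Let $G=(V,E)$ be a network with integral capacities, and let $\mathcal{F}^*$ be
its set of maximum flows. A prediction is any $\fhat\in\mathbb{Z}_{\geq0}^{E}$,
and its error is $\eta(\fhat)=\min_{f^*\in\mathcal{F}^*}\|\fhat-f^*\|_1$.

\medskip
\noindent\textbf{A short proof of the warm-start theorem\quad}
We reprove Theorem~1 of \citet{DMVW23}, with an explicit bound on the number of
paths. Algorithm~\ref{alg:ws} below is their algorithm.

\begin{thm}\label{thm:main}
Fix an augmenting path subroutine, and let $T$ be the worst-case run-time of
Ford-Fulkerson with that subroutine. For every prediction $\fhat$,
Algorithm~\ref{alg:ws} with the same subroutine returns a maximum flow on $G$. It
sends flow along at most $3\eta(\fhat)$ paths and runs in time
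$O(\min\{|E|\cdot(\eta(\fhat)+1),\,T\})$.
\end{thm}

The $+1$ matters only for a perfect prediction. It pays for reading and checking
the input, which the original statement does not charge for.

\medskip
\noindent\textbf{What becomes simpler\quad}
For correctness, the original proof combines a cut identity, a path-existence
lemma, and a path-splicing argument about the order of the repair rounds
(Proposition~6 and Lemmas~5 and~4 in the arXiv version). We use one observation
in their place: a flow can always be undone, so the current flow itself shows
that the last two repair rounds succeed. For the run-time, the original proof
estimates capacity violation, imbalance, and missing flow value separately
(Lemma~7) and follows their interaction through the stages. We replace this
accounting by one inequality, Lemma~\ref{lem:downhill}.

\subsection{Related work}

The augmenting path method is due to \citet{FF56}, and its best-known
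implementations to \citet{Dinic70} and \citet{EK72}. \citet{DILMV21} used
predictions to speed up weighted bipartite matching. For maximum flow, the
closest work besides \citet{DMVW23} is that of \citet{PZ22}. They give a short
proof of an $O(|E|\eta)$ bound for a different algorithm, which needs the
prediction to satisfy conservation. \citet{DVW24} warm-start Push-Relabel in time
$O(|V|^2\eta)$, under a finer error measure. \citet{WB26} run the algorithm
studied here on flows predicted by a graph neural network.

Both of our tools are classical. Proposition~\ref{prop:walks} is flow
decomposition \citep[Theorem~3.5]{AMO93}. It is used by \citet{Hochbaum08} to
recover a feasible flow from a pseudoflow, and by \citet{PZ22} to repair capacity
violations. Heights come from Push-Relabel \citep{GT88}, and potentials that
weight excess by height appear in \citet{AO89} and \citet{DVW24}. There the
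heights are distance labels that the algorithm keeps updating. Our contribution
is to notice that four fixed heights, applied to signed imbalances and used only
in the analysis, account for all the work of Algorithm~\ref{alg:ws}.

\subsection{Organization and preliminaries}

Section~\ref{sec:ws} recalls the algorithm, and Section~\ref{sec:analysis} proves
Theorem~\ref{thm:main}. The only outside facts we use are the textbook properties
of Ford-Fulkerson listed below.

\medskip
\noindent\textbf{Network flow\quad}
The network has $n$ nodes, none of them isolated, $m$ edges, a source $s$, a sink
$t$, and capacities $c\in\mathbb{Z}_{\geq0}^E$. A \textbf{pseudoflow} is an
integral vector $f$ with $0\leq f\leq c$. Write $x_f(v)$ for the flow entering
$v$ minus the flow leaving $v$. The \textbf{excess} and \textbf{deficit} of $v$
are $\exc_f(v)=\max\{x_f(v),0\}$ and $\dfc_f(v)=\max\{-x_f(v),0\}$. The nodes
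that need repair are
\[
A_f=\{v\neq t:\exc_f(v)>0\},\qquad B_f=\{v\neq s:\dfc_f(v)>0\}.
\]
(These are $A'_f$ and $B'_f$ in \citealp{DMVW23}.) We call $f$ \textbf{feasible}
if $x_f$ vanishes outside $\{s,t\}$, and its value is then
$\nu(f)=x_f(t)=-x_f(s)$. For each edge $e$, the \textbf{residual graph} $G_f$ has
a forward arc of capacity $c_e-f_e$ and a reverse arc of capacity $f_e$. Adding a
flow on $G_f$ to $f$, with reverse arcs counted negatively, gives another
pseudoflow.

\medskip
\noindent\textbf{Ford-Fulkerson\quad}
The method returns an integral maximum flow, and adding a maximum $s$--$t$ flow
of $G_f$ to a feasible $f$ gives a maximum flow of $G$. Each augmenting path
carries at least one unit. A flow of value $k$ therefore takes at most $k$ paths
and time $O(m(k+1))$, at the usual amortized cost of $O(m)$ per search. As in
\citet{DMVW23}, $T$ is a worst-case bound for networks of the size of $G$, and it
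changes by a constant factor when the size does. For example, $T=O(nm^2)$ for
Edmonds-Karp and $T=O(n^2m)$ for Dinic's algorithm.

\section{Warm-start Ford-Fulkerson}\label{sec:ws}

The algorithm clips the prediction to the capacities and then makes four calls to
Ford-Fulkerson. The first three restore conservation, and each has the following
form.

For node sets $X$ and $Y$, the operation $\textsc{Route}(X,Y)$ builds an
auxiliary network from $G_f$. It adds a new source $s^*$ with an arc of capacity
$\exc_f(u)$ to each $u\in X$, and a new sink $t^*$ with an arc of capacity
$\dfc_f(v)$ from each $v\in Y$. It computes a maximum $s^*$--$t^*$ flow $g$ with
the chosen subroutine and adds the part of $g$ on $G_f$ to $f$. This lowers the
excess of each $u\in X$ by $g(s^*,u)$, lowers the deficit of each $v\in Y$ by
$g(v,t^*)$, and changes $x_f$ in no other way. In particular, \textsc{Route}
never increases an excess or a deficit.

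\begin{algorithm}[ht]
\caption{The warm-start of \citet{DMVW23}}\label{alg:ws}
\begin{algorithmic}
\State \textbf{Input}: prediction $\fhat$
\State Clip: $f_e\gets\min\{\fhat_e,c_e\}$ for every $e\in E$
\State Round 1: $\textsc{Route}(A_f,B_f)$
\State Round 2: $\textsc{Route}(A_f,\{s\})$
\State Round 3: $\textsc{Route}(\{t\},B_f)$
\State Round 4: compute a maximum $s$--$t$ flow in $G_f$ with the chosen
subroutine and add it to $f$
\State \textbf{Output}: $f$
\end{algorithmic}
\end{algorithm}

Rounds 1--3 are how \citet{DMVW23} implement their feasibility
projection.\footnote{They also display the projection as one loop, which prefers
$A_f$--$B_f$ paths to $A_f$--$s$ paths and turns to $t$--$B_f$ paths once $A_f$
is empty. Our proof does not use that form, but it covers it. Pushing along a
path from $A_f$ creates residual arcs only between nodes already reachable from
$A_f$. So once the $A_f$--$B_f$ paths run out, none reappears, and the loop
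performs Rounds 1--3 in order.}

\subsection{Warm-start algorithm analysis}\label{sec:analysis}

\noindent\textbf{Validity of the algorithm\quad}
We first show that three rounds complete the repair.

\begin{lemma}\label{lem:valid}
After Round 3 the pseudoflow $f$ is feasible. Hence Algorithm~\ref{alg:ws}
returns a maximum flow.
\end{lemma}

The routes that Rounds 2 and 3 need are found inside $f$.

\begin{proposition}\label{prop:walks}
For every pseudoflow $f$ there is a family of walks in $G$, using each edge $e$
at most $f_e$ times in total, such that exactly $\dfc_f(v)$ walks start and
exactly $\exc_f(v)$ walks end at each node $v$.
\end{proposition}

\begin{proof}
Make $f_e$ copies of each edge $e$. At each node $v$, pair entering copies with
leaving copies until only $\exc_f(v)$ entering and $\dfc_f(v)$ leaving copies are
unpaired. Start a walk at each unpaired leaving copy, and follow the pairs until
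an unpaired entering copy is reached.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:valid}]
Each walk of Proposition~\ref{prop:walks} runs from $B_f\cup\{s\}$ to
$A_f\cup\{t\}$. The reverse arc of $e$ has capacity $f_e$, so $G_f$ can carry one
unit backwards along each walk of any subfamily, all at the same time.

Take the walks for $f$ after Round 1. None runs from $B_f$ to $A_f$, since Round
1 could have sent one more unit backwards along it. So all the walks that end in
$A_f$ start at $s$. Reversed, they give a flow for Round 2 that saturates every
arc out of $s^*$. The maximum flow then saturates these arcs too, and Round 2
leaves $A_f$ empty.

Now take the walks for $f$ after Round 2. They all end at $t$. Reversed, those
that start in $B_f$ give a flow for Round 3 that saturates every arc into $t^*$.
So Round 3 leaves $B_f$ empty as well, and $f$ is feasible.
\end{proof}

\noindent\textbf{Running-time analysis\quad}
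Let $k_i$ be the value of the flow computed in Round $i$.

\begin{lemma}\label{lem:downhill}
$k_1+k_2+k_3+k_4\leq 3\eta(\fhat)$.
\end{lemma}

\begin{proof}
Let $f^0$ be the clipped prediction. Fix the heights $h(s)=2$ and $h(t)=1$. Give
every other node height $3$ if it has excess under $f^0$, and height $0$
otherwise. Define
\[
\Phi(f)=\sum_{v\in V}h(v)\,x_f(v)=\sum_{e=(u,v)\in E}\bigl(h(v)-h(u)\bigr)f_e .
\]
By the first expression, sending one unit from $u$ to $v$ lowers $\Phi$ by
$h(u)-h(v)$, whatever route it takes.

Every round sends its flow downhill, because the repair creates no new excess or
deficit. Round 1 sends from heights at least $2$ to heights at most $1$. Round 2
sends from $3$ to $2$, Round 3 from $1$ to $0$, and Round 4 from $2$ to $1$. So
Round $i$ lowers $\Phi$ by at least $k_i$.

Let $f^*$ be a maximum flow closest to $\fhat$. Every feasible $f$ has
$\Phi(f)=-\nu(f)$, so by Lemma~\ref{lem:valid} the algorithm ends at potential
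$\Phi(f^*)$. Therefore
\[
k_1+k_2+k_3+k_4\;\leq\;\Phi(f^0)-\Phi(f^*)\;\leq\;3\|f^0-f^*\|_1
\;\leq\;3\|\fhat-f^*\|_1 .
\]
The middle step uses the second expression for $\Phi$, whose coefficients lie in
$[-3,3]$. The last step holds edge by edge, since $f^*\leq c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output is a maximum flow by Lemma~\ref{lem:valid}. Clipping and building the
four networks takes time $O(m)$. Round $i$ is one run of Ford-Fulkerson on a
network with at most $n+2$ nodes, $O(m)$ arcs, and total capacity $O(\|c\|_1)$.
It uses at most $k_i$ paths and takes time $O(\min\{m(k_i+1),T\})$. Sum over the
four rounds and apply Lemma~\ref{lem:downhill}.
\end{proof}

\section{Conclusion}

The warm-start of \citet{DMVW23} consists of four maximum flow computations whose
values add up to at most three times the prediction error. Neither lemma depends
on how those flows are computed, as long as they are integral. The same proof
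therefore applies to any integral maximum flow algorithm. If it finds a flow of
value $k$ in time $O(\tau\cdot(k+1))$ on networks of this size, then using it in
the four rounds gives a warm-started run-time of
$O(m+\tau\cdot(\eta(\fhat)+1))$.

\begin{thebibliography}{99}

\bibitem[Ahuja et~al.(1993)]{AMO93}
Ahuja, R.~K., Magnanti, T.~L., and Orlin, J.~B. (1993).
\emph{Network Flows: Theory, Algorithms, and Applications}. Prentice Hall.

\bibitem[Ahuja and Orlin(1989)]{AO89}
Ahuja, R.~K. and Orlin, J.~B. (1989).
A fast and simple algorithm for the maximum flow problem.
\emph{Operations Research}, 37(5):748--759.

\bibitem[Davies et~al.(2023)]{DMVW23}
Davies, S., Moseley, B., Vassilvitskii, S., and Wang, Y. (2023).
Predictive flows for faster Ford-Fulkerson.
In \emph{ICML}, PMLR 202:7231--7248. arXiv:2303.00837.

\bibitem[Davies et~al.(2024)]{DVW24}
Davies, S., Vassilvitskii, S., and Wang, Y. (2024).
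Warm-starting Push-Relabel. In \emph{NeurIPS}. arXiv:2405.18568.

\bibitem[Dinic(1970)]{Dinic70}
Dinic, E.~A. (1970).
Algorithm for solution of a problem of maximum flow in networks with power
estimation. \emph{Soviet Mathematics Doklady}, 11:1277--1280.

\bibitem[Dinitz et~al.(2021)]{DILMV21}
Dinitz, M., Im, S., Lavastida, T., Moseley, B., and Vassilvitskii, S. (2021).
Faster matchings via learned duals. In \emph{NeurIPS}, pages 10393--10406.

\bibitem[Edmonds and Karp(1972)]{EK72}
Edmonds, J. and Karp, R.~M. (1972).
Theoretical improvements in algorithmic efficiency for network flow problems.
\emph{Journal of the ACM}, 19(2):248--264.

\bibitem[Ford and Fulkerson(1956)]{FF56}
Ford, L.~R. and Fulkerson, D.~R. (1956).
Maximal flow through a network.
\emph{Canadian Journal of Mathematics}, 8:399--404.

\bibitem[Goldberg and Tarjan(1988)]{GT88}
Goldberg, A.~V. and Tarjan, R.~E. (1988).
A new approach to the maximum-flow problem.
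\emph{Journal of the ACM}, 35(4):921--940.

\bibitem[Hochbaum(2008)]{Hochbaum08}
Hochbaum, D.~S. (2008).
The pseudoflow algorithm: A new algorithm for the maximum-flow problem.
\emph{Operations Research}, 56(4):992--1009.

\bibitem[Polak and Zub(2022)]{PZ22}
Polak, A. and Zub, M. (2022).
Learning-augmented maximum flow. arXiv:2207.12911.

\bibitem[Wiesler and Baxley(2026)]{WB26}
Wiesler, E. and Baxley, T. (2026).
Graph neural network-informed predictive flows for faster Ford-Fulkerson and
PAC-learnability. arXiv:2604.21175.

\end{thebibliography}

\end{document}
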